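\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prpn}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Minimal-delay, Rate-1/2 Complex Orthogonal Designs with Linear Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das and Rajan (IEEE Trans. Inform. Theory, 2012) constructed rate-$\frac12$ scaled Complex Orthogonal Designs (CODs) for $n$ transmit antennas whose decoding delay is $\nu(n)$, the least order of a Hurwitz--Radon family. They proved that this delay is minimal for $n=9$, even if linear processing is allowed, and conjectured that it is minimal for all $n$. Adams et al. (IEEE Trans. Inform. Theory, 2011) proved the bound for balanced designs, which have no linear processing. In this paper, exact lower bounds are obtained for designs with arbitrary linear processing. We call a design nondegenerate if its equivalent channel matrix has full row rank for at least one channel vector. For $n\ge 6$, such a design is shown to have rate exactly $\frac12$ and delay at least $\nu(n)/2$, and delay at least $\nu(n)$ when $n$ is $0$, $1$ or $7$ modulo $8$. The bound $\nu(n)$ extends to all even $n$ if the determinant of the equivalent channel matrix has no linear factor, and to all $n$ if this determinant has no nonzero real root. The bound is attained in each case. The proof turns orthogonality into commutation relations, under which certain spaces of intertwining maps double in dimension with every antenna. We also prove the conjecture, for every $n$, for scaled CODs with at least three scaled columns and one unscaled column. Degenerate designs are not covered, so the conjecture is not settled here in full.
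\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}

Orthogonal designs are studied both with and without linear processing \cite{TJC,Lia,WaX}. We use the more general notion.

\begin{defn}
\label{cod}
A $[p,n,k]$ \emph{Complex Orthogonal Design (COD) with linear processing} is a $p\times n$ matrix $G$ whose entries are complex linear combinations of the complex variables $x_0,\dots,x_{k-1}$ and their conjugates, such that
\[
G^{\Hm}G=(|x_0|^2+\cdots+|x_{k-1}|^2)I_n .
\]
Its \emph{rate} is $k/p$ and its \emph{decoding delay} is $p$. It is a \emph{scaled COD} \cite{DaR} if every nonzero entry is $\pm x_i$ or $\pm x_i^*$, except that some of the columns may be multiplied by $1/\sqrt2$.
\end{defn}

Here $\Hm$ denotes the conjugate transpose and $\T$ will denote the transpose. In a scaled COD each variable occurs twice in a scaled column and once in an unscaled column. From now on, a \emph{design} is any matrix as in Definition \ref{cod}.

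Let $\nu(n)$ be the least order of a square Real Orthogonal Design (ROD) in $n$ variables. It is also the least delay of a rate-$1$ ROD for $n$ antennas \cite{TJC}, and is given by
\begin{equation}
\label{nun}
\nu(n)=\begin{cases}
2^{(n-2)/2}&\text{if } n\equiv 0 \pmod 8,\\
2^{(n-1)/2}&\text{if } n\equiv 1,7 \pmod 8,\\
2^{n/2}&\text{if } n\equiv 2,4,6 \pmod 8,\\
2^{(n+1)/2}&\text{if } n\equiv 3,5 \pmod 8.
\end{cases}
\end{equation}
We need two classical results.

\begin{theorem}[Hurwitz--Radon, see \cite{Sha}]
\label{HR}
If there are $n-1$ real or complex skew-symmetric $p\times p$ matrices $Y_i$ with $Y_iY_j+Y_jY_i=-2\delta_{ij}I$, then $\nu(n)$ divides $p$.
\end{theorem}

\begin{theorem}[\cite{ALP}]
\label{thmALP}
If there are $n$ complex $p\times p$ matrices all of whose nontrivial real linear combinations are nonsingular, then $2^{\lfloor (n-1)/2\rfloor}$ divides $p$.
\end{theorem}

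Without linear processing, the maximal rate of a COD tends to $\frac12$ as $n$ grows \cite{Lia}, and attaining it requires a delay of at least $\binom{2a}{a-1}$ for $n=2a-1$ or $2a$ \cite{AKP}. Rate-$\frac12$ designs are much shorter. Those of Tarokh et al. \cite{TJC} have delay $2\nu(n)$, and the designs $(DR)_n$ of Das and Rajan \cite{DaR} have delay $\nu(n)$. It is conjectured in \cite{DaR} that no rate-$\frac12$ scaled COD does better.

Adams et al. \cite{ADK} proved the bound $\nu(n)$ for balanced CODs. These have a prescribed pattern of zeros and conjugates, which allows a reduction to RODs. Their exact delay was found by Liu et al. \cite{LLK}, and they were classified by Gao et al. \cite{GLK}. These arguments work entry by entry and do not apply once linear processing is allowed. With linear processing, the largest case for which we have found an exact result in the literature is $n=9$, obtained in \cite{DaR} from the Hopf--Stiefel theorem. That theorem only gives bounds linear in $n$, whereas $\nu(n)$ is exponential.

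Our hypotheses concern the matrix seen by the receiver. Let $s\in\R^{2k}$ list the real and imaginary parts of the variables. The $j$-th column of $G$ is $E_js$ for a constant complex $p\times 2k$ matrix $E_j$. For a channel vector $h\in\C^n$ we have
\[
Gh=E(h)s,\qquad E(h)=\sum_{j=1}^n h_jE_j .
\]

\begin{defn}
\label{nondeg}
The matrix $E(h)$ is the \emph{equivalent channel matrix} of $G$. The design is \emph{nondegenerate} if $E(h)$ has rank $p$ for some $h$. When $p=2k$, we write $\Delta(h)=\det E(h)$.
\end{defn}

Thus a design is degenerate exactly when, for every channel, all its noiseless received words lie in a proper complex subspace of $\C^p$. A nondegenerate design has rate at least $\frac12$.

\begin{example}
\label{ex1}
Take a rate-$1$ ROD of delay $p=\nu(n)$, $n\geq 2$, and read its $p$ real variables as the real and imaginary parts of $p/2$ complex variables. This is a rate-$\frac12$ design with $E(h)^{\T}E(h)=(\sum_j h_j^2)I$. Hence $\Delta(h)=\pm(\sum_jh_j^2)^{p/2}$. The designs of \cite{TJC}, and $(DR)_n$ for $n\ge9$, are nondegenerate too. Their last column contains every variable and its conjugate once, so $E_n$ is unitary.
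\end{example}

{\it Contributions of this paper:}
\begin{itemize}
\item For $n\ge 3$, every nondegenerate design has rate exactly $\frac12$.
\item For $n\ge6$, the delay of a nondegenerate design is a multiple of $\nu(n)$ or is at least $2^{(n-1)/2}$. So the minimal delay of such designs is exactly $\nu(n)$ for $n\equiv0,1,7\pmod 8$, and is at least $\nu(n)/2$ for all $n$.
\item If $\Delta$ has no linear factor, the minimal delay is exactly $\nu(n)$ for $n\not\equiv3,5\pmod8$. If $\Delta$ has no nonzero real root, it is exactly $\nu(n)$ for all $n\ge 6$. Table \ref{tab} lists the first values. Nothing is assumed about the entries of the design.
\item The conjecture of \cite{DaR} holds, for every $n$, for scaled CODs with at least three scaled columns and at least one unscaled column. This is the shape of $(DR)_n$ for $n\ge11$.
\end{itemize}

\begin{table*}
\caption{Lower bounds on the decoding delay of designs with linear processing (Theorem \ref{main}, rounded up to even integers)}
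\label{tab}
\begin{center}
\begin{tabular}{l||rrrrrrrrr}
$n$&9&10&11&12&13&14&15&16&17\\ \hline\hline
Delay $\nu(n)$ of $(DR)_n$ and of the ROD in Example \ref{ex1}&16&32&64&64&128&128&128&128&256\\ \hline
Nondegenerate designs&16&24&32&46&64&92&128&128&256\\ \hline
$\Delta$ has no linear factor&16&32&46&64&92&128&128&128&256\\ \hline
$\Delta$ has no nonzero real root&16&32&64&64&128&128&128&128&256\\ \hline
\end{tabular}
\end{center}
\end{table*}

Section \ref{sec2} proves the main result, Theorem \ref{main}. Scaled CODs are treated in Section \ref{sec3}, and Section \ref{sec4} describes the cases that are left over.

\section{A Lower Bound on the Delay of Nondegenerate Designs}
\label{sec2}

The proof has three steps.\\
STEP 1: Orthogonality is rewritten as a system of commutation relations (Subsection \ref{sub1}).\\
STEP 2: A doubling lemma shows that the delay is large unless the matrices in these relations satisfy quadratic equations (Subsection \ref{sub2}).\\
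STEP 3: In the quadratic case, a Hurwitz--Radon family is constructed (Subsection \ref{sub3}).

Two ideas are borrowed. Dividing a family of matrices by an invertible member and studying commutators goes back to Strassen \cite{Str}. Bounding a dimension by counting linearly independent products goes back to Hurwitz (see \cite{Sha}).

Throughout this section, $G$ is a nondegenerate $[p,n,k]$ design with $n\ge3$. A bar denotes entrywise conjugation, and we put
\[
F(v)=\sum_{j=1}^n v_j\overline{E_j}=\overline{E(\bar v)} .
\]
A property holds \emph{generically} if it holds on a nonempty Zariski-open set.

\subsection{STEP 1: Reduction to commutation relations}
\label{sub1}

The design equation says that $s^{\T}E_i^{\Hm}E_js=\delta_{ij}\|s\|^2$ for all real $s$. Taking symmetric parts gives
\begin{equation}
\label{basic}
E_i^{\Hm}E_j+E_j^{\T}\overline{E_i}=2\delta_{ij}I_{2k},
\end{equation}
and so, for all $u,v\in\C^n$,
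\[
F(v)^{\T}E(u)+E(u)^{\T}F(v)=2(v^{\T}u)I_{2k}.
\]
Let $u_1,\dots,u_n$ be a basis of $\C^n$, and let $v_1,\dots,v_n$ be the dual basis, $v_j^{\T}u_i=\delta_{ij}$. With $A_i=E(u_i)$ and $B_j=F(v_j)$, we obtain
\begin{equation}
\label{AB}
B_j^{\T}A_i+A_i^{\T}B_j=2\delta_{ij}I_{2k}.
\end{equation}

The set of bases is an irreducible variety, and passing to the dual basis is an automorphism of it. Any finite number of generic conditions on the $u_i$ and on the $v_j$ can therefore be met at once. We take the basis to be generic. In particular, all the $A_i$ and $B_j$ have rank $p$.

\begin{lemma}
\label{rate}
We have $p=2k$.
\end{lemma}
\begin{IEEEproof}
Let $i\ne j$. If $A_iw=0$, then \eqref{AB} gives $A_i^{\T}B_jw=0$, and so $B_jw=0$ because $A_i^{\T}$ is injective. By symmetry, $\ker A_i=\ker B_j$. Hence
\[
\ker A_1=\ker B_2=\ker A_3=\ker B_1 .
\]
By \eqref{AB} with $i=j=1$, this common kernel is zero.
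\end{IEEEproof}

All the $A_i$ and $B_j$ are thus invertible. Put $m=n-2$, and for $1\le i,j\le m$ define
\[
T_i=A_n^{-1}A_i,\quad U_j=B_{n-1}^{-1}B_j,\quad Z=2(B_{n-1}^{\T}A_n)^{-1}.
\]

\begin{lemma}
\label{comm}
The matrix $Z$ is invertible and skew-symmetric, and
\begin{gather}
U_jT_i-T_iU_j=\delta_{ij}Z,\label{ccr}\\
T_iZ=ZT_i^{\T},\qquad U_jZ=ZU_j^{\T}.\label{adj}
\end{gather}
\end{lemma}
\begin{IEEEproof}
By \eqref{AB}, the matrix $B_j^{\T}A_i=-A_i^{\T}B_j$ is skew-symmetric whenever $i\neq j$. This applies to
\[
J=B_{n-1}^{\T}A_n=-A_n^{\T}B_{n-1},
\]
to $JT_i=B_{n-1}^{\T}A_i=-A_i^{\T}B_{n-1}$, and to $JU_j=-A_n^{\T}B_j=B_j^{\T}A_n$. Hence $T_i^{\T}J=JT_i$ and $U_j^{\T}J=JU_j$, which is \eqref{adj}. Also $JU_jT_i=B_j^{\T}A_i$ and $JT_iU_j=-A_i^{\T}B_j$. The difference is $2\delta_{ij}I$ by \eqref{AB}, which is \eqref{ccr}.
\end{IEEEproof}

\subsection{STEP 2: A doubling lemma}
\label{sub2}

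Let $S$ be a finite-dimensional complex vector space with linear operators $V_j$, indexed by a subset $\mathcal J$ of $\{1,\dots,m\}$. For $\mathcal I\subseteq\mathcal J$, let $H(\mathcal I)$ be the space of linear maps $\phi:S\to\C^p$ such that $U_j\phi=\phi V_j$ for all $j\in\mathcal I$.

\begin{lemma}
\label{double}
For $j\in\mathcal I$, we have
\[
\dim H(\mathcal I\setminus\{j\})\ge2\dim H(\mathcal I).
\]
\end{lemma}
\begin{IEEEproof}
Since $T_j$ commutes with $U_l$ for $l\ne j$, the rule $(\phi,\psi)\mapsto\phi+T_j\psi$ maps $H(\mathcal I)\oplus H(\mathcal I)$ into $H(\mathcal I\setminus\{j\})$. By \eqref{ccr},
\[
U_j(\phi+T_j\psi)-(\phi+T_j\psi)V_j=Z\psi .
\]
If $\phi+T_j\psi=0$, then $Z\psi=0$, so $\psi=0$ and $\phi=0$. The map is therefore injective.
\end{IEEEproof}

We apply this lemma to subspaces coming from a Jordan form. For an eigenvalue $\lambda$ of a $p\times p$ matrix $M$ and $r\ge1$, put
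\begin{equation}
\label{Slr}
S_{\lambda,r}=\ker(M-\lambda I)\cap\operatorname{im}(M-\lambda I)^{r-1}.
\end{equation}
Its dimension is the number of Jordan blocks of size at least $r$ with eigenvalue $\lambda$. The nonzero numbers $\dim S_{\lambda,r}$, counted with multiplicity, form the \emph{list} of $M$. The entries of the list add up to $p$, and their number is the degree of the minimal polynomial of $M$.

\begin{lemma}
\label{list}
There is a list $c$, with $t$ entries say, that has the following properties.
\begin{enumerate}
\item[(i)] For generic $(u,u')$, both $E(u)^{-1}E(u')$ and $F(u)^{-1}F(u')$ have the list $c$.
\item[(ii)] If $t\le2$, these two matrices have minimal polynomials of degree at most $2$ whenever they are defined.
\item[(iii)] The list $c$ is a disjoint union of groups of equal entries. Each irreducible factor of $\Delta$ of degree $d$ contributes one or more groups of $d$ entries, and there are no other groups.
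\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Regard $M=E(u)^{-1}E(u')$ as a matrix over the field $\mathbb K$ of rational functions in the coordinates of $u$ and $u'$. Let $c$ be its list over the algebraic closure of $\mathbb K$. Under a generic specialization, the rational canonical form of $M$ specializes, and the squarefree part of its characteristic polynomial stays squarefree. This gives (i) for $E$. If $t\le2$, the matrices $I,M,M^2$ are linearly dependent over $\mathbb K$. The minors expressing this vanish identically, which gives (ii) for $E$. Both statements for $F$ follow by conjugation.

The characteristic polynomial of $M$ is $\Delta(\lambda u-u')/\Delta(u)$. Let $f$ be an irreducible factor of $\Delta$ of degree $d$. The substitution $u'\mapsto\lambda u-u'$ is an automorphism of $\C[u,u',\lambda]$, so $f(\lambda u-u')$ is irreducible in this ring. By Gauss's lemma it is irreducible in $\mathbb K[\lambda]$, where it has degree $d$. Its $d$ roots are distinct and conjugate over $\mathbb K$, so $\dim S_{\lambda,r}$ is the same for all of them. This proves (iii).
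\end{IEEEproof}

As our basis is generic, $T_1$ and $U_m$ both have the list $c$. Let $c_{\min}$ and $c_{\max}$ be its least and greatest entries.

\begin{prpn}
\label{minmax}
If $n\ge4$, then $c_{\min}\,c_{\max}\ge2^{n-4}$.
\end{prpn}
\begin{IEEEproof}
Let $S$ be a subspace \eqref{Slr} for $M=T_1$ with $\dim S=c_{\min}$. The matrices $U_2,\dots,U_m$ commute with $T_1$, so they preserve $S$. Let $V_j$ be their restrictions to $S$. The inclusion of $S$ in $\C^p$ is a nonzero element of $H(\{2,\dots,m\})$. Applying Lemma \ref{double} a total of $m-2$ times gives
\[
\dim H(\{m\})\ge2^{m-2}=2^{n-4}.
\]

Now choose a basis of $S$ in which $V_m$ is upper triangular, with diagonal entries $\mu_1,\mu_2,\dots$. Suppose that $\phi\in H(\{m\})$ vanishes on the first $r-1$ basis vectors. Then it maps the $r$-th one into $\ker(U_m-\mu_rI)$, a space of dimension at most $c_{\max}$. Hence $\dim H(\{m\})\le c_{\min}\,c_{\max}$.
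\end{IEEEproof}

One case needs a sharper count.

\begin{prpn}
\label{cubic}
If $n\ge6$ and $\Delta$ is a constant times a power of an irreducible cubic $f$, then $p^2\ge81\cdot2^{n-6}$.
\end{prpn}
\begin{IEEEproof}
By Bertini's theorem, the restriction of $f$ to a generic three-dimensional subspace is irreducible. So
\[
\det(\xi_0I+\xi_1T_1+\xi_2T_2)=\frac{\Delta(\xi_0u_n+\xi_1u_1+\xi_2u_2)}{\Delta(u_n)}
\]
is a constant times a power of an irreducible cubic in $\xi_0,\xi_1,\xi_2$. Consider $\C^p$ as a module over the unital algebra $\mathcal A$ generated by $T_1$ and $T_2$. The same determinant, taken on a composition factor, divides this polynomial. Every composition factor therefore has dimension at least $3$, and Burnside's theorem gives $\dim\mathcal A\ge9$. In the same way, every composition factor of $\C^p$ under $U_{m-1}$ and $U_m$ has dimension at least $3$. Thus there are at most $p/3$ of these factors.

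Take $S=\C^p$ and $V_j=U_j$. Then $\mathcal A\subseteq H(\{3,\dots,m\})$, and Lemma \ref{double} gives
\[
\dim H(\{m-1,m\})\ge9\cdot2^{m-4}.
\]
This space is the endomorphism ring of a module of length at most $p/3$. By Schur's lemma and induction on the lengths, the homomorphisms between modules of lengths $\ell$ and $\ell'$ form a space of dimension at most $\ell\ell'$. Hence $(p/3)^2\ge9\cdot2^{n-6}$.
\end{IEEEproof}

\subsection{STEP 3: The quadratic case}
\label{sub3}

\begin{prpn}
\label{quad}
If $t\le2$, then $\nu(n)$ divides $p$.
\end{prpn}
\begin{IEEEproof}
Let $T=\sum_i\xi_iT_i$ with $\xi\ne0$. By \eqref{ccr}, some linear combination $U$ of the $U_j$ satisfies $UT-TU=Z$. So $T$ is not scalar, and Lemma \ref{list}(ii) gives $T^2=aT+bI$ for some scalars $a,b$. Taking the commutator with $U$ gives $ZT+TZ=aZ$. By \eqref{adj}, this means that
\begin{equation}
\label{sym}
T+T^{\T}=aI .
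\end{equation}

In particular, the symmetric part of each $T_i$ is scalar. Subtracting it preserves \eqref{ccr}, \eqref{adj} and the quadratic equations, so we may assume that all the $T_i$ are skew-symmetric. Then $a=0$ in \eqref{sym}, so $T^2$ is scalar for every $\xi$. Hence every $T_iT_j+T_jT_i$ is scalar. The same argument applies to the $U_j$. By \eqref{adj}, the matrix $Z$ now anticommutes with all the $T_i$ and $U_j$.

Put $W_j=Z^{-1}U_j$. These matrices are skew-symmetric and anticommute with $Z$. Moreover,
\begin{align*}
T_iW_j+W_jT_i&=Z^{-1}(U_jT_i-T_iU_j)=\delta_{ij}I,\\
W_iW_j+W_jW_i&=-Z^{-2}(U_iU_j+U_jU_i).
\end{align*}
Let $R$ be the commutative algebra of polynomials in $Z^2$. Its elements are symmetric and commute with $Z$ and with all the $T_i$ and $W_j$. It contains the inverse and a square root of each of its invertible elements. The anticommutators of $T_1,\dots,T_m,W_1,\dots,W_m$ lie in $R$ and form the symmetric matrix
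\[
\Gamma=\begin{bmatrix}\alpha&I_m\\ I_m&Z^{-2}\beta\end{bmatrix},
\]
where $\alpha$ and $\beta$ are complex $m\times m$ matrices.

If $Z^2$ is replaced by any of its eigenvalues, $\Gamma$ becomes a complex symmetric matrix of rank at least $m$. Let $X_1,\dots,X_m$ be generic complex linear combinations of the $T_i$ and $W_j$. The leading principal minors of $(X_iX_j+X_jX_i)_{i,j}$ are then nonzero at every eigenvalue of $Z^2$, so they are invertible in $R$.

The Gram--Schmidt process over $R$ now gives pairwise anticommuting skew-symmetric matrices $Y_1,\dots,Y_m$ whose squares are invertible elements of $R$. All of them anticommute with $Y_{m+1}=Z$. After dividing each $Y_i$ by a square root of $-Y_i^2$ in $R$, we have $m+1=n-1$ matrices as in Theorem \ref{HR}.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $n\ge6$, and let $G$ be a nondegenerate $[p,n,k]$ COD with linear processing. Then $p=2k$, and the following hold.
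\begin{enumerate}
\item[(a)] Either $\nu(n)$ divides $p$, or $p\ge2^{(n-1)/2}$. Hence $p\ge\nu(n)/2$, and $p\ge\nu(n)$ if $n\equiv0,1,7\pmod8$.
\item[(b)] If $\Delta$ has no linear factor, then either $\nu(n)$ divides $p$, or $p\ge2^{n/2}$. Hence $p\ge\nu(n)$ if $n\not\equiv3,5\pmod8$.
\item[(c)] If $\Delta(h)\ne0$ for all nonzero $h\in\R^n$, then $p\ge\nu(n)$.
\end{enumerate}
For every such $n$, there is a design with $p=\nu(n)$ that satisfies all these hypotheses.
\end{theorem}
\begin{IEEEproof}
Lemma \ref{rate} gives $p=2k$. By Proposition \ref{quad}, all the claims on $p$ hold if $t\le2$. So assume that $t\ge3$.

(a) The list has at least three entries, so $c_{\max}+2c_{\min}\le p$. Hence $c_{\min}c_{\max}\le p^2/8$, and Proposition \ref{minmax} gives $p^2\ge2^{n-1}$. The consequences follow from \eqref{nun}.

(b) By Lemma \ref{list}(iii), every group in the list has at least two entries. If $t\ge4$, the list contains two entries equal to $c_{\min}$ and two further entries equal to $c_{\max}$. Then $2c_{\min}+2c_{\max}\le p$, so $c_{\min}c_{\max}\le p^2/16$, and Proposition \ref{minmax} gives $p^2\ge2^n$. If $t=3$, the list is a single group, so the only irreducible factor of $\Delta$ is a cubic. Proposition \ref{cubic} then gives $p^2\ge81\cdot2^{n-6}>2^n$.

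(c) A complex linear form in $n\ge3$ variables has a nonzero real root, so $\Delta$ has no linear factor. Put $q=2^{\lfloor(n-1)/2\rfloor}$. The proof of (b) gives $p\ge2^{n/2}>q$, and Theorem \ref{thmALP} shows that $q$ divides $p$. Hence $p\ge2q\ge\nu(n)$.

The design of Example \ref{ex1} attains $\nu(n)$.
\end{IEEEproof}

\begin{example}
For $10$ transmit antennas, the result of \cite{DaR} for $9$ antennas gives $p\ge16$. By Theorem \ref{main}(b), a nondegenerate design whose $\Delta$ has no linear factor needs $p\ge32$, the delay of $(DR)_{10}$. For $15$, $16$ and $17$ antennas, Theorem \ref{main}(a) shows that $(DR)_n$ has minimal delay among all nondegenerate designs.
\end{example}

\section{Delay-minimality for Scaled CODs}
\label{sec3}

When $E(h)$ is unitary for some unit vector $h$, the conclusion is stronger and there are no exceptional residues. The key step is the observation of J{\o}rgensen and Werner \cite{JoW} that the relations \eqref{car} below force certain anticommutators to be central. We include its short proof.

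\begin{theorem}
\label{white}
Let $G$ be a $[2k,n,k]$ COD with linear processing. If $E(h)$ is unitary for some unit vector $h$, then $\nu(n)$ divides $2k$.
\end{theorem}
\begin{IEEEproof}
Multiply $G$ on the right by a unitary matrix with last column $h$, and on the left by $E(h)^{\Hm}$. We may then assume that $E_n=I$. Equation \eqref{basic} with $i=n$ shows that $E_1,\dots,E_{n-1}$ are skew-symmetric. Hence $\overline{E_i}=-E_i^{\Hm}$, and \eqref{basic} becomes
\begin{equation}
\label{car}
E_i^{\Hm}E_j+E_jE_i^{\Hm}=2\delta_{ij}I,\qquad 1\le i,j\le n-1.
\end{equation}

Put $\Theta_{ij}=E_iE_j+E_jE_i$. Using \eqref{car} twice, one finds that $\Theta_{ij}$ commutes with every $E_l^{\Hm}$. It therefore commutes with $\Theta_{ij}^{\Hm}$, and so it is normal. A normal matrix is a polynomial in its adjoint, and $\Theta_{ij}^{\Hm}$ commutes with every $E_l$. Thus $\Theta_{ij}$ and $\Theta_{ij}^{\Hm}$ commute with all the $E_l$ and $E_l^{\Hm}$.

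Let $\mathcal L$ be the real span of the real and imaginary parts of $E_1,\dots,E_{n-1}$. Its elements are real skew-symmetric matrices, and each is a complex linear combination of the $E_l$ and $E_l^{\Hm}$. The matrices $MM'+M'M$, for $M,M'\in\mathcal L$, are therefore real symmetric and commute with $\mathcal L$ and with one another. Decompose $\R^{2k}$ into their joint eigenspaces.

Each eigenspace $V$ is invariant under $\mathcal L$. On it, the scalar $-\frac12(MM'+M'M)$ is an inner product on the restrictions of the elements of $\mathcal L$. By \eqref{car}, the restrictions of $E_1,\dots,E_{n-1}$ to the complexification of $V$ are linearly independent. So the restriction of $\mathcal L$ to $V$ has dimension at least $n-1$. Theorem \ref{HR}, applied to an orthonormal family in it, shows that $\nu(n)$ divides $\dim V$.
\end{IEEEproof}

\begin{cor}
\label{scaled}
Let $G$ be a rate-$\frac12$ scaled COD for $n$ antennas. Its delay $p$ is a multiple of $\nu(n)$ in each of the following cases.
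\begin{enumerate}
\item[(i)] Some scaled column contains every variable together with its conjugate.
\item[(ii)] $G$ has at least three scaled columns and at least one unscaled column.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
If column $j$ is as in (i), then $E_j$ is unitary and Theorem \ref{white} applies. We show that (ii) implies (i).

Call each $x_i$ and each $x_i^*$ a \emph{symbol}. For a symbol $w$, let $e_j(w)\in\R^p$ be its vector of coefficients in column $j$. Orthogonality of two columns $i\ne j$ gives
\begin{equation}
\label{coef}
e_i(w)^{\T}e_j(w')=-e_i(w'^*)^{\T}e_j(w^*).
\end{equation}

Fix a scaled column $l$, and let $D$ be the set of symbols that occur twice in it. We must show that $D$ is empty. Since $p=2k$, column $l$ has no zero entry. So the orthogonal complement $N$ of all the vectors $e_l(w')$ has dimension $|D|$, and it contains no vector with exactly one nonzero entry.

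Let $w\in D$. Then $e_l(w^*)=0$, and \eqref{coef} shows that $e_j(w)\in N$ for every $j\ne l$. Hence $w$ occurs in no unscaled column, and it occurs twice or not at all in each scaled column. If it were absent from a scaled column, $w^*$ would occur twice there. By the same argument, $w^*$ would then occur in no unscaled column either, which is impossible. So $e_j(w)\ne0$ and $e_j(w^*)=0$ for every scaled column $j$.

By \eqref{coef}, the vectors $e_j(w)$, with $w\in D$ and $j\ne l$ scaled, are pairwise orthogonal. They are nonzero, they lie in $N$, and there are at least $2|D|$ of them. Hence $|D|=0$.
\end{IEEEproof}

\section{Discussion}
\label{sec4}

We have shown that arbitrary linear processing cannot reduce the delay of a nondegenerate design below $\nu(n)/2$, and that the minimum is exactly $\nu(n)$ in the cases listed in Theorem \ref{main}. The proof also shows the structure behind the bound. A nondegenerate design with $p<2^{(n-1)/2}$ must have $t\le2$, so it carries a Hurwitz--Radon family even if none is visible in its entries.

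These results fall short of the full conjecture of \cite{DaR} in two ways.

First, for nondegenerate designs, Theorem \ref{main}(a) leaves a gap of a factor $\sqrt2$ when $n\equiv2,4,6\pmod8$ and a factor $2$ when $n\equiv3,5\pmod8$. Parts (b) and (c) close these gaps only under conditions on $\Delta$. We expect that the conditions can be dropped.

Second, nothing is proved here about degenerate designs. For $n\ge3$, these include every design of rate above $\frac12$, by Lemma \ref{rate}, and also some designs of rate exactly $\frac12$. For them the matrices $T_i$ and $U_j$ do not exist. A version of Lemma \ref{double} for singular matrices $E(h)$ is the main ingredient missing from this approach to the general case.

\end{document}
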